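\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Simpler Proofs for Optimal Tracking of\\ Distributed Heavy Hitters and Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A stream of $n$ items is spread over $k$ sites, and a coordinator has to
  know its $\eps$-approximate heavy hitters, or its $\eps$-approximate
  median, after every arrival.  Yi and Zhang proved that the deterministic
  communication complexity of both problems is $\Theta(k/\eps\cdot\log n)$.
  We give a simpler, self-contained proof.  Our quantile algorithm keeps no
  shared data structure: from time to time it merges regular samples of the
  local sorted lists for $O(k)$ steps, starting at its previous answer.
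  Both lower bounds come from one adversary, who never makes the answer
  change and only threatens to.  We also include a short proof of their
  $O(k/\eps\cdot\log n\log^2\frac1\eps)$ bound for tracking all quantiles.
\end{abstract}

\section{Introduction}
Heavy hitters and quantiles are among the most widely used summaries of a
data stream.  When the stream is observed in several places, as in a sensor
network or a distributed database, the main expense of keeping these
summaries current is communication.  Yi and Zhang \cite{YZ} determined how
much of it a deterministic algorithm needs.  This paper shows that their
theorem can be proved with less machinery, for the upper bounds as well as
the lower bounds.

\paragraph{The distributed streaming model.}
We work in the model of \cite{YZ}.  Items from $U=\{1,\dots,u\}$ arrive one
at a time, each at one of $k\ge2$ {\em sites}.  We write $A$ for the
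multiset of items seen so far and $n$ for its final size.  Every site can
exchange messages with a {\em coordinator}.  An arrival may set off any
sequence of such exchanges, which ends before the next arrival and must
leave the coordinator with a correct answer.  Nobody acts spontaneously: a
party changes its state or sends a message only on receiving an item or a
message.  The {\em cost} is the number of words sent, where a word holds an
item or a count.  As usual, $n$ and $u$ are taken to be sufficiently large
in terms of the other parameters.

\paragraph{Heavy hitters and quantiles.}
Fix $0<\eps<1$ and $0\le\phi\le1$, and let $f_x$ be the number of copies of
$x$ in $A$.  To track the {\em $\phi$-heavy hitters} is to maintain a set
that includes every $x$ with $f_x\ge\phi|A|$ and no $x$ with
$f_x<(\phi-\eps)|A|$.  To track the {\em $\phi$-quantile} is to maintain an
$x\in U$ that has at most $(\phi+\eps)|A|$ items below it and at most
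$(1-\phi+\eps)|A|$ above it; equivalently, $x$ is an exact $\phi'$-quantile
for some $\phi'$ within $\eps$ of $\phi$.  The {\em median} is the case
$\phi=1/2$.

\paragraph{Previous works.}
Cormode et al.~\cite{CGMR} tracked all quantiles at cost
$O(k/\eps^2\cdot\log n)$.  Yi and Zhang \cite{YZ} obtained the tight bound
$\Theta(k/\eps\cdot\log n)$ for the heavy hitters and the median, and the
upper bound $O(k/\eps\cdot\log n\log^2\frac1\eps)$ for all quantiles.
Subsequent papers treat randomized algorithms \cite{HYZ,WZ} and sliding
windows \cite{CLLT,CY}; see also the survey \cite{CZ}.  For the tight
deterministic bounds, the simplest earlier proof we know is still the
original one.

That proof has two substantial parts.  The median algorithm maintains a
partition of $U$ into $\Theta(1/\eps)$ intervals.  It tracks a count for
each interval, splits those that grow too large, and rebuilds the partition
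whenever $|A|$ doubles.  Two further counters detect when the median has
drifted, and it is then moved by probing the interval boundaries.  The lower
bound constructs, for each problem, a stream on which the answer changes
$\Omega(\log n/\eps)$ times, and then uses an adversary to extract
$\Omega(k)$ messages from each change.

\paragraph{Our results.}
We reprove all of these bounds, using no outside result.  There are two
simplifications.
\begin{enumerate}
\item {\em The intervals are unnecessary} (Section~\ref{sec:median}).  We
  define the answer to be a fixed order statistic of a sample that the
  sites never send in full.  A single inequality shows both that this
  answer is accurate and that it lies $O(k)$ sample points from the
  previous one.  The partition, its counters, the splitting, the rebuilding
  and the drift counters all disappear.
\item {\em The answer need not change} (Section~\ref{sec:hh-lower}).  If
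  $kb$ more copies of $x$ would force a new answer, then some site must
  speak on receiving $b$ copies.  We deliver just those $b$ copies, dilute
  them, and repeat.  Thus we count messages directly, and one construction
  serves both problems.
\end{enumerate}
The heavy hitter algorithm of \cite{YZ} is already simple, and we give a
variant of it for completeness.  Our heavy hitter lower bound displays a
factor $1-\phi$, which is a constant unless $\phi$ approaches $1$.  This
factor is not written in the arXiv version of \cite{YZ}, but we show that it
is necessary.  Section~\ref{sec:all} treats all quantiles.

Several ingredients are borrowed.  Our checkpoints are the rounds of the
heavy hitter algorithm in \cite{YZ}; see also \cite{CMY}.  Searching from
the old median, and the observation that the sites cannot all stay silent,
come from \cite{YZ} as well.  Regular sampling of sorted lists is classical
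\cite{MP,ARS}, and so is multiway merging; a merge started at the previous
answer is used in \cite{Nun} for an exact sequential selection problem.
Section~\ref{sec:all} applies the dyadic decomposition of time, which has
been used for quantiles in \cite{AM,CY,HYZ}, and we claim no new idea there.

\section{Tracking the Heavy Hitters}
\label{sec:hh}

\subsection{The upper bound}
\label{sec:hh-upper}

\paragraph{Checkpoints.}
All our algorithms follow the same schedule.  The first
$\lceil5k/\eps\rceil$ items are forwarded to the coordinator, which answers
exactly and then calls the initial {\em checkpoint}.  From then on, answers
are revised only at checkpoints.  At a checkpoint the coordinator collects
the local counts, sets $m=|A|$, and broadcasts
$\Delta=\lfloor\eps m/(5k)\rfloor$.  So $\Delta$ never decreases, and
\begin{equation}
\label{eq:delta}
\eps m/10\le k\Delta\le\eps m/5 .
\end{equation}
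Counting from the checkpoint, each site sends a signal after every $\Delta$
items it receives.  The $k$-th signal overall triggers the next checkpoint.
Each site has fewer than $\Delta$ unsignaled items, so up to and including
that moment,
\begin{equation}
\label{eq:drift}
m\le|A|\le m+2k\Delta .
\end{equation}
On the other hand, $k$ signals take at least $k\Delta\ge\eps m/10$ arrivals.
Hence there are $O(\log n/\eps)$ checkpoints, and the schedule costs
$O(k/\eps\cdot\log n)$ in all.

\paragraph{The algorithm.}
At a checkpoint, every site that holds at least $\Delta$ unreported copies
of some $x$ reports $x$ and the number of these copies.  Let $\hat f_x$ be
the number of copies of $x$ forwarded or reported so far.  The coordinator
outputs $\{x:\hat f_x\ge\phi m-3k\Delta\}$.

\paragraph{Correctness.}
At most $k\Delta$ copies of $x$ remain unreported after a checkpoint, so by
(\ref{eq:drift}) we have $\hat f_x\le f_x\le\hat f_x+3k\Delta$ until the
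next one.  If $f_x\ge\phi|A|$, then $x$ is therefore output.  Conversely, if
$x$ is output, then
$f_x\ge\phi m-3k\Delta\ge\phi|A|-5k\Delta\ge(\phi-\eps)|A|$.

\paragraph{Analysis of communication complexity.}
Share each report equally among the items it covers.  The $i$-th item of the
stream is covered at most once, at a checkpoint with $m\ge i$, so its share
is at most $1/\Delta\le10k/(\eps i)$.  Summing over $i\le n$ gives
$O(k/\eps\cdot\log n)$ reports.

\begin{theorem}
\label{thm:hh-upper}
For every $\phi$, the $\phi$-heavy hitters can be tracked deterministically
at cost $O(k/\eps\cdot\log n)$.
\end{theorem}

\subsection{The lower bound}
\label{sec:hh-lower}

We state the argument in a form that also applies to the median.  Let
$0<\alpha<\beta<1$, $\gamma=\beta-\alpha$ and $\ell=\lfloor1/\beta\rfloor$.
Consider streams over $\{1,\dots,\ell+1\}$, and call $\ell+1$ the {\em
filler}.  An algorithm {\em separates $\alpha$ from $\beta$} if the
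coordinator keeps a label for each $x\le\ell$, which must be {\em light}
when $f_x<\alpha|A|$ and {\em heavy} when $f_x>\beta|A|$.

\begin{lemma}
\label{lem:lower}
For every deterministic algorithm that separates $\alpha$ from $\beta$,
there is a stream of $n$ items on which the number of messages is at least
\[
\frac{\alpha(1-\beta)}{16\beta}\cdot\frac k\gamma\,
\ln\frac{\gamma n}{2k}\;-\;\ell .
\]
\end{lemma}

\begin{proof}
The stream consists of one filler followed by rounds.  A round starts with
$m$ items, among which each $x\le\ell$ occurs the same number $c$ of times,
where
\begin{equation}
\label{eq:inv}
\alpha(m-1)\le c<\alpha m .
\end{equation}
Initially $m=1$ and $c=0$.  Put
\[
b=\left\lceil\frac{\gamma m+1}{(1-\beta)(k-1)}\right\rceil .
\]
For $x=1,\dots,\ell$ in turn, the adversary gives $b$ copies of $x$ to a
site that will send a message while receiving them.  It then adds fillers,
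at any site, until $c+b<\alpha|A|$.

{\em Such a site exists.}  When the turn of $x$ comes, $x$ is labeled light
by (\ref{eq:inv}).  Suppose that every site would accept $b$ copies of $x$
in silence.  Then we could give $b$ copies to each of the $k$ sites without
any message being sent, and $x$ would still be labeled light.  But since
$\beta(\ell-1)\le1-\beta$, we would have
\[
f_x-\beta|A|\;\ge\;c+kb-\beta\bigl(m+(\ell-1)b+kb\bigr)
\;>\;(1-\beta)(k-1)b-(\gamma m+1)\;\ge\;0,
\]
a contradiction.\footnote{If the algorithm is told $n$ in advance, run the
adversary only for the first $(1-\beta)n/5$ items.  By the bound on $b$
below, these hypothetical streams then have length at most $n$, and the
asymptotic bounds are unchanged.}

{\em Rounds are short.}  As $\alpha\ell\le1$, the inequality
$\alpha(|A|-1)\le c+b$ holds before the fillers are added, and the stopping
rule preserves it.  So (\ref{eq:inv}) holds again for $c+b$ and the new size
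$m'$.  In particular $\alpha(m'-1)<\alpha m+b$, whence $m'-m\le2b/\alpha$.

Each round thus produces $\ell\ge1/(2\beta)$ messages with at most
$2b/\alpha$ items.  Share these messages equally among the items.  If
$i\ge k/\gamma$, the round containing the $i$-th item has $m<i$ and hence
$b\le4\gamma i/((1-\beta)k)$, so the share of this item is at least
\[
\frac{\alpha}{4\beta b}\;\ge\;
\frac{\alpha(1-\beta)}{16\beta}\cdot\frac{k}{\gamma i}.
\]
Sum over $k/\gamma\le i\le n$, and subtract $\ell$ for the last round, which
may be unfinished.
\end{proof}

An algorithm for the $\phi$-heavy hitters separates $\alpha=\phi-\eps$ from
$\beta=\phi$.  For $\phi\ge2\eps$ we have $\alpha/\beta\ge1/2$ and
$\ell\le1/\eps$, and the lemma gives the following.

\begin{theorem}
\label{thm:hh-lower}
For $2\eps\le\phi<1$, tracking the $\phi$-heavy hitters deterministically
requires $\Omega((1-\phi)k/\eps\cdot\log n)$ messages, whatever their
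length.  This is $\Omega(k/\eps\cdot\log n)$ whenever $\phi$ is bounded away
from $1$.
\end{theorem}

\paragraph{Remark.}
The arXiv version of \cite{YZ} states the bound $\Omega(k/\eps\cdot\log n)$
for all $\phi>3\eps$.  That statement has to be read with $\phi$ bounded
away from $1$.  Indeed, for $\phi=1$ the cost is $O(k)$: broadcast the first
item, and output it until some site reports a different one.

More generally, let $\delta=1-\phi$ with $\eps\le\delta\le1/4$.  Then
Theorem~\ref{thm:hh-lower} is tight.  To see this, run the algorithm of
Section~\ref{sec:hh-upper} with threshold $3/4$ and error $1/8$.  It has
$O(\log n)$ checkpoints.  Between two of them $|A|\le2m$, and it outputs at
most one item $x$, the only possible $\phi$-heavy hitter.  Starting from
exact counts at the checkpoint, let the sites report copies of $x$ in units
of $\lceil\eps m/(2\delta k)\rceil$, and the number of other items in units
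of $\lceil\eps m/(2k)\rceil$.  This determines
$f_x-\phi|A|=\delta f_x-\phi(|A|-f_x)$ to within $\eps m/2$, which is enough
to classify $x$.  Once more than $2\delta m$ other items are reported, $x$
cannot be $\phi$-heavy before the next checkpoint, and these reports are
suspended.  The cost is $O(\delta k/\eps)$ per checkpoint.

\section{Tracking the Median}
\label{sec:median}

The algorithm is no harder for a general $\phi$-quantile than for the
median, so we describe it for every $0\le\phi\le1$.

\subsection{The upper bound}

Make the items distinct by tagging each with its site and local arrival
number, and breaking ties by the tags.  Let $r(y)$ be the number of items of
$A$ that are at most $y$, and let $e(y)=r(y)-\phi|A|$.  The value of an item
$y$ is a correct answer if $|e(y)|\le\eps|A|$.  Note that an arrival changes
$e(y)$ by at most $1$.

\paragraph{The algorithm.}
We use the checkpoints of Section~\ref{sec:hh-upper}.  At each one, every
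site sorts all its items and privately {\em marks} those in positions
$1,\Delta+1,2\Delta+1,\dots$, forgetting any earlier marks.  The answer
until the next checkpoint is
\[
M=\text{the $q$-th smallest mark over all sites},\qquad
q=\max\{1,\lceil\phi m/\Delta\rceil\}.
\]
It exists because there are at least $\lceil m/\Delta\rceil$ marks.

At the initial checkpoint the coordinator knows all the items, and hence
$M$.  At a later one, it finds $M$ from the previous answer $M_0$.  Let
$\rho(y)$ be the number of marks that are at most $y$.
\begin{enumerate}
\item Broadcast $M_0$ and add up the sites' contributions to $\rho(M_0)$.
  Put $d=q-\rho(M_0)$.  If $d>0$, then $M$ is the $d$-th smallest mark above
  $M_0$.  Otherwise it is the $(1-d)$-th largest mark at or below $M_0$.
\item Merge the sites' lists of marks on that side of $M_0$.  That is,
  obtain from each site its nearest such mark, if any.  Then repeatedly
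  remove the nearest mark in hand and ask its site for the next one, until
  $M$ is removed.
\end{enumerate}
These two steps cost $O(k+|d|)$.

\paragraph{Correctness.}
A site with $r_j$ items at most $y$ has $\lceil r_j/\Delta\rceil$ marks at
most $y$.  So at a checkpoint $r(y)\le\Delta\rho(y)\le r(y)+k\Delta$.  Also
$\phi m\le\Delta q\le\phi m+\Delta$.  Subtracting, we get
\begin{equation}
\label{eq:key}
\bigl|\,\Delta\,(\rho(y)-q)-e(y)\,\bigr|\le k\Delta
\qquad\text{for every }y.
\end{equation}
For $y=M$ this says $|e(M)|\le k\Delta$.  By (\ref{eq:drift}) and
(\ref{eq:delta}), we then have $|e(M)|\le3k\Delta\le\eps|A|$ up to and
including the next checkpoint.

\paragraph{Analysis of communication complexity.}
Since $\Delta$ never decreases, we have just shown that the previous answer
satisfies $|e(M_0)|\le3k\Delta$ at the current checkpoint.  Now
(\ref{eq:key}) with $y=M_0$ gives $|d|\le4k$.  So each of the
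$O(\log n/\eps)$ checkpoints costs $O(k)$.

\begin{theorem}
\label{thm:median-upper}
For every $0\le\phi\le1$, the $\phi$-quantile can be tracked
deterministically at cost $O(k/\eps\cdot\log n)$.
\end{theorem}

\subsection{The lower bound}

Let $\eps<1/2$, since otherwise every element is an approximate median.  Put
$\alpha=1/2-\eps$ and $\beta=1/2+\eps$, so that $\ell=1$.  On a stream over
$\{1,2\}$, the approximate median cannot be $1$ when $f_1<\alpha|A|$, and
must be $1$ when $f_1>\beta|A|$.  A median algorithm therefore separates
$\alpha$ from $\beta$, and Lemma~\ref{lem:lower} applies with
$\gamma=2\eps$.

\begin{theorem}
\label{thm:median-lower}
For $\eps$ at most any constant less than $1/2$, tracking the median
deterministically requires $\Omega(k/\eps\cdot\log n)$ messages, whatever
their length.
\end{theorem}

\section{Tracking All Quantiles}
\label{sec:all}

Now the coordinator must be able to answer for every $\phi$ without further
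communication.  Yi and Zhang maintain a search tree over $U$ and rebalance
it as items arrive.  Dividing the items by arrival time, as in
\cite{AM,CY,HYZ}, leaves nothing to rebalance.  Assume $\eps\le1/2$ and let
$h=\lceil\log_2\frac1\eps\rceil$.

\paragraph{The algorithm.}
Number the checkpoints $t=0,1,\dots,T$.  The {\em level} of $t$ is the
largest $\lambda\le h$ such that $2^\lambda$ divides $t$.  The {\em batch}
$B_t$ is all of $A$ if $\lambda=h$, and otherwise consists of the items that
have arrived since checkpoint $t-2^\lambda$.  At checkpoint $t$, each site
sorts its part of $B_t$ and sends the items in positions $1,s+1,2s+1,\dots$,
where $s=\lceil\Delta/(h+1)\rceil$.  The coordinator stores each of them
with weight $s$.

\paragraph{Correctness.}
For any $x\in U$, the stored weight from $B_t$ at or below $x$ exceeds the
number of items of $B_t$ at or below $x$ by an amount between $0$ and
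$k(s-1)\le k\Delta/(h+1)$.  If $t$ has level $\lambda<h$, then $t-2^\lambda$
has a higher level.  So at any checkpoint, $A$ is a disjoint union of at
most $h+1$ batches.  Adding their weights, and recalling that $\Delta$ never
decreases, we get an estimate $\hat r(x)$ with
$r(x)\le\hat r(x)\le r(x)+k\Delta$, where $r(x)$ counts the items of value
at most $x$.

Given $\phi$, return the least $x\in U$ with $\hat r(x)\ge\phi m$.  At the
checkpoint, at most $\phi m$ items are below $x$ and at most
$(1-\phi)m+k\Delta$ are above it.  Each number grows by at most $2k\Delta$
before the next checkpoint, and $3k\Delta\le\eps m$, so the answer is
correct.

\paragraph{Analysis of communication complexity.}
A batch of level $\lambda$ has at most $10\cdot2^\lambda k\Delta$ items, by
(\ref{eq:drift}) if $\lambda<h$ and by (\ref{eq:delta}) if $\lambda=h$.  It
therefore costs $O(k+|B_t|/s)=O(2^\lambda kh)$.  The coordinator already
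knows $B_0$, and at most $T/2^\lambda$ other checkpoints have level
$\lambda$.  Summing over the levels gives $O(Tkh^2)$, where
$T=O(\log n/\eps)$.

\begin{theorem}
\label{thm:all}
The $\phi$-quantiles for all $0\le\phi\le1$ can be tracked together,
deterministically, at cost $O(k/\eps\cdot\log n\log^2\frac1\eps)$.
\end{theorem}

\section{Open Problems}
A factor of $\log^2\frac1\eps$ separates Theorem~\ref{thm:all} from the
lower bound of Theorem~\ref{thm:median-lower}, and we do not know whether it
can be removed.  Also, like the theorems of \cite{YZ}, ours measure only
communication.  Our merge takes $O(k)$ successive exchanges, whereas Yi and
Zhang move the median with $O(1)$ polls of all the sites.  It would be
interesting to achieve the latter, at optimal cost, without any shared data
structure.

\end{document}
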